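\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\ra}{\rightarrow}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Lie}{\operatorname{Lie}}

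\begin{document}

\title[Torsors of every $p$-power index]{Abelian varieties over infinite, finitely generated fields of characteristic $p$ have torsors of every $p$-power index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over each infinite, finitely generated field, Clark and Lacy found one elliptic curve with torsors of every index. It is not known whether every nonzero abelian variety has this property. We settle the question for indices which are powers of the characteristic $p$. Every nonzero abelian variety has infinitely many torsors of index $p^a$ for each $a \geq 1$, and these can be chosen to split over a single extension of degree $p^a$ which does not depend on the abelian variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Review of Period and Index}
Let $A_{/K}$ be an abelian variety. Cohomology will be flat cohomology, which for smooth groups is Galois cohomology. The \textbf{Weil-Ch\^atelet group} $H^1(K,A)$ classifies torsors under $A$. A field extension $L/K$ \textbf{splits} a class $\eta$ if the corresponding torsor has an $L$-point, and we put
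\[ \widetilde{H}^1(L/K,A) = \Ker\left( H^1(K,A) \ra H^1(L,A) \right). \]
The \textbf{period} $P(\eta)$ is the order of $\eta$. The \textbf{index} $I(\eta)$ is the gcd of the degrees of the finite extensions splitting $\eta$, which is also the least positive degree of a zero-cycle on the torsor. The period divides the index, and they have the same prime factors \cite{LT}.

Except in the discussion of earlier work, fields have characteristic $p>0$. The \textbf{$p$-rank} of $A$ is the integer $r$ with $A(\overline{K})[p] \cong (\Z/p\Z)^r$. Given $t \in K \setminus K^p$, we write
\[ K_a = K(t^{1/p^a}), \]
so that $[K_a:K] = p^a$. Following \cite{CL}, we abbreviate ``infinite, finitely generated'' to \textbf{IFG}.

\subsection{Constructing WC-Classes With Prescribed $p$-Power Period}
Shafarevich \cite{Shafarevich} showed that a nonzero abelian variety over a number field has torsors of every period. Clark and Lacy extended this as follows.

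\begin{thm}[Clark-Lacy \cite{CL}]
Let $A$ be a nonzero abelian variety over a Hilbertian field $K$, and let $n>1$. If $A(K)/nA(K)$ is finite and $A(K^{\sep})$ has a point of order $n$, then infinitely many classes in $H^1(K,A)$ have period $n$.
\end{thm}

When $p \mid n$, the hypothesis on $A(K^{\sep})$ excludes every abelian variety of $p$-rank zero, and every elliptic curve with $j \notin K^p$. Our first result removes it. For $p$-power periods, the Hilbertian hypothesis can also be replaced by imperfection.

\begin{thm}
\label{PERIODTHM}
Let $K$ be an imperfect field of characteristic $p$, let $A_{/K}$ be a nonzero abelian variety with $A(K)/pA(K)$ finite, and let $a \geq 1$. \\
a) Infinitely many classes in $H^1(K,A)$ have period $p^a$. \\
b) If $A$ has positive $p$-rank, then for every $t \in K \setminus K^p$ there are infinitely many $\eta \in \widetilde{H}^1(K_a/K,A)$ with $P(\eta) = I(\eta) = p^a$.
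\end{thm}

The proof is in \S 3.

\begin{remark}
Imperfection is necessary. If $K$ is perfect and $A$ has $p$-rank zero, then multiplication by $p$ is bijective on $A(K^{\sep})$, hence on $H^1(K,A)$.
\end{remark}

\subsection{Constructing WC-Classes With Prescribed $p$-Power Index}
Lang and Tate \cite{LT} constructed torsors of index $n$ when $A(K)$ has a point of order $n$, and asked whether genus one curves over $\Q$ can have arbitrary index. After work of Stein \cite{Stein}, Clark \cite{Clark06} showed that they can. Sharif \cite{Sharif} then realized every pair $P \mid I \mid P^2$ for every elliptic curve over a number field. His method also applies over global function fields when $p \nmid P$. For general IFG fields, and for indices divisible by the characteristic, there is the following result.

\begin{thm}[Clark-Lacy \cite{CL}]
Over each IFG field, some elliptic curve has infinitely many torsors of period and index $n$ for every $n>1$.
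\end{thm}

Their curve comes from $\Q$ or $\F_p(t)$, where it has trivial Mordell-Weil and Shafarevich-Tate groups. One would like to know whether every nonzero abelian variety over an IFG field has torsors of every index. We answer this for powers of the characteristic.

\begin{mainthm}
Let $K$ be an IFG field of characteristic $p$, and let $A_{/K}$ be any nonzero abelian variety. For every $a \geq 1$ there are infinitely many classes $\eta \in H^1(K,A)$ with $I(\eta) = p^a$. More precisely, for every $t \in K \setminus K^p$, infinitely many such classes are split by $K(t^{1/p^a})$.
\end{mainthm}

We can also prescribe the period and the index separately, in a range which grows with the $p$-rank and the transcendence degree.

\begin{thm}
\label{PAIRTHM}
Let $K$ be finitely generated of transcendence degree $d \geq 1$ over $\F_p$, and let $A_{/K}$ have $p$-rank $r \geq 1$. Let $P>1$ and $I$ be powers of $p$ with
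\[ P \mid I \mid P^{\min(r,d)}. \]
Then infinitely many classes in $H^1(K,A)$ have period $P$ and index $I$.
\end{thm}

In particular the $p$-primary analogue of Sharif's theorem holds whenever $r,d \geq 2$.

\begin{remark}
These results do not settle the whole question. We prove nothing about indices prime to $p$ or about fields of characteristic zero, and in $p$-rank zero the torsors we construct may have period smaller than their index. The index is multiplicative on sums of classes of coprime periods \cite[Prop.~11]{WCII}, so in characteristic $p$ the Main Theorem reduces the question to indices prime to $p$.
\end{remark}

\begin{remark}
Over a field satisfying the weak Mordell-Weil theorem, $\widetilde{H}^1(L/K,A)$ is finite for every finite separable $L/K$. Clark and Lacy prove this in \cite[\S 7]{CL} and ask whether separability can be dropped. By the Main Theorem it cannot, for any nonzero abelian variety over any IFG field of characteristic $p$. Our starting point was their example of a supersingular elliptic curve over $\F_p((t))$ with infinitely many torsors split by one inseparable extension.
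\end{remark}

\section{Flat Cohomology of Finite Subgroups}

We will obtain our torsors from the cohomology of finite subgroup schemes of $A$. This section collects three standard facts about it.

\begin{lemma}
\label{FINITEKER}
Suppose $A(K)/pA(K)$ is finite, and let $G \subset A[p^b]$ be a subgroup scheme. Then $H^1(K,G) \ra H^1(K,A)$ has finite kernel.
\end{lemma}
\begin{proof}
Factor the map through $H^1(K,A[p^b])$. The kernel of the first map is a quotient of the finite group $(A[p^b]/G)(K)$. The kernel of the second is $A(K)/p^bA(K)$, which is finite.
\end{proof}

The hypothesis holds when $K$ is finitely generated, since then $A(K)$ is finitely generated by the Mordell-Weil-N\'eron theorem.

A finite commutative group scheme $G$ is \textbf{local-local} if $G$ and its Cartier dual $G^D$ are connected. This property passes to subgroups and quotients. If $A$ has $p$-rank zero, then each $A[p^b]$ is local-local.

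\begin{lemma}
\label{LOCLOC}
Let $G_{/K}$ be local-local. \\
a) $G$ is an iterated extension of copies of $\alpha_p$. \\
b) For every quotient $G'$ of $G$, the map $H^1(K,G) \ra H^1(K,G')$ is surjective. \\
c) If $K$ is imperfect and $G \neq 0$, then $H^1(K,G)$ is infinite.
\end{lemma}
\begin{proof}
a) If $G \neq 0$, then $\Lie G \neq 0$. The $p$-operation on $\Lie G$ is nilpotent because $G_{\overline{K}}$ does not contain $\mu_p$. So some nonzero $y \in \Lie G$ has $y^{[p]} = 0$, and $y$ gives an embedding $\alpha_p \hookrightarrow G$. Now use induction on the order. \\
b) The sequence $0 \ra \alpha_p \ra \Ga \ra \Ga \ra 0$ gives
\[ H^1(K,\alpha_p) = K/K^p, \qquad H^2(K,\alpha_p) = 0. \]
By a), $H^2$ vanishes on every local-local group, and in particular on $\Ker(G \ra G')$. \\
c) By a) and b), $H^1(K,G)$ surjects onto $K/K^p$, which is a nonzero vector space over the infinite field $K^p$.
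\end{proof}

Let $F^a: A \ra A^{(p^a)}$ be the iterated relative Frobenius. Its kernel $A[F^a]$ is contained in $A[p^a]$.

\begin{lemma}
\label{FROBSPLIT}
Every torsor under $A[F^a]$ has a point over $K^{1/p^a}$.
\end{lemma}
\begin{proof}
Let $T$ be a torsor under $G = A[F^a]$. The relative Frobenius $T \ra T^{(p^a)}$ is equivariant for $F^a: G \ra G^{(p^a)}$, which is zero. It therefore factors through $T/G = \Spec K$, and so gives an element of $T^{(p^a)}(K) = T(K^{1/p^a})$.
\end{proof}

\section{The Proofs of Theorems \ref{PERIODTHM} and \ref{PAIRTHM}}

\subsection{The Proof of Theorem \ref{PERIODTHM}}
Put $q = p^a$.

\medskip\noindent
Step 0: Suppose $A$ has $p$-rank zero. By Lemmas \ref{FINITEKER} and \ref{LOCLOC}c), $H^1(K,A[p])$ has infinite image in $H^1(K,A)$. By Lemma \ref{LOCLOC}b), the map $p^{a-1}: A[q] \ra A[p]$ is surjective on $H^1$. Thus infinitely many classes of period $p$ are divisible by $p^{a-1}$, which gives a) in this case. It remains to prove b), so let $A$ have $p$-rank $r \geq 1$.

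\medskip\noindent
Step 1: The dual abelian variety $A^{\vee}$ also has $p$-rank $r$. Let $M \subset A[q]$ be the Cartier dual of the maximal \'etale quotient of $A^{\vee}[q]$. There is a finite Galois extension $L/K$ with $M_L \cong \mu_q^r$. Put $\Gamma = \Gal(L/K)$ and $\Lambda = \Hom_L(\mu_q,M_L) \cong (\Z/q\Z)^r$. Kummer theory gives
\[ H^1(L,M) = \Lambda \otimes L^{\times}, \]
with $\Gamma$ acting diagonally. For $e \in \Lambda$ and $f \in L^{\times}$, put
\[ \xi(e,f) = \Cor_{L/K}(e \otimes f) \in H^1(K,M). \]
Its restriction to $L$ is
\begin{equation}
\label{RESCOR}
\xi(e,f)_L = \sum_{\sigma \in \Gamma} \sigma e \otimes \sigma f.
\end{equation}
Corestriction commutes with base change, so $\xi(e,f)$ vanishes over any extension $K'/K$ such that $f$ is a $q$th power in $L \otimes_K K'$.

\medskip\noindent
Step 2: Choose $e \in \Lambda$ and a homomorphism $\lambda: \Lambda \ra \F_p$ with $\lambda(e) = 1$. Since $L/K$ is separable, $t \notin L^p$. So for $c \in L$ we may put
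\[ \xi_c = \xi(e,t-c^q). \]
As $t - c^q = (t^{1/q}-c)^q$, the class $\xi_c$ vanishes over $K_a$.

We claim that $p^{a-1}\xi_c$ takes infinitely many values. The homomorphism
\[ \theta: \Lambda \otimes L^{\times} \ra \Omega^1_{L/\F_p}, \qquad e' \otimes f \mapsto \lambda(e') \frac{df}{f} \]
kills multiples of $p$. Since $L^{\times}$ has no $p$-torsion, every element of $\Lambda \otimes L^{\times}$ killed by $p^{a-1}$ is a multiple of $p$. Hence $p^{a-1}\xi_c$ determines
\[ \theta((\xi_c)_L) = \left( \sum_{\sigma \in \Gamma} \frac{\lambda(\sigma e)}{t - (\sigma c)^q} \right) dt, \]
where $dt \neq 0$. The rational function $\sum_{\sigma} \lambda(\sigma e)/(t - X_{\sigma}^q)$ is nonconstant because $\lambda(e) = 1$. Since $K$ is infinite, the points $(\sigma c)_{\sigma \in \Gamma}$ with $c \in L$ are Zariski dense in $\A_L^{\# \Gamma}$. So the function takes infinitely many values on them, and the claim follows.

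\medskip\noindent
Step 3: Let $\eta_c \in H^1(K,A)$ be the image of $\xi_c$. By Step 2 and Lemma \ref{FINITEKER}, $p^{a-1}\eta_c$ takes infinitely many values. Whenever it is nonzero we have
\[ q = P(\eta_c) \mid I(\eta_c) \mid [K_a:K] = q. \]
This proves b). \qed

\subsection{The Proof of Theorem \ref{PAIRTHM}}
We use the same construction with several radicals. Put $m = \min(r,d)$ and $P = q = p^a$, and write $I = p^{a_1 + \cdots + a_m}$ with $a_1 = a$ and $0 \leq a_i \leq a$. Keep the notation of Step 1 above, and let $e_1,\ldots,e_r$ be a basis of $\Lambda$.

\medskip\noindent
Step 1: Choose a smooth $\F_p$-algebra $S$ with fraction field $K$ such that:
\begin{itemize}
\item the integral closure $S'$ of $S$ in $L$ is \'etale over $S$;
\item $A \ra A/M$ extends to an isogeny $\mathcal{A} \ra \mathcal{B}$ of abelian schemes over $S$;
\item the isomorphism $M_L \cong \Lambda \otimes \mu_q$ extends to the kernel of $\mathcal{A}_{S'} \ra \mathcal{B}_{S'}$.
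\end{itemize}
By the Chebotarev density theorem for schemes of finite type over $\Z$ \cite{Serre}, some maximal ideal $\mm$ of $S$ splits completely in $S'$. Let $\mm'$ lie over $\mm$, and let $t_1,\ldots,t_d \in S$ be a regular system of parameters at $\mm$. Choose $c \in \mm'$ with $\sigma c \notin \mm'$ for all $\sigma \neq 1$, and put $f_i = t_i - c^q$. Then $f_1,\ldots,f_d$ is a regular system of parameters at $\mm'$, while $\sigma f_i$ is a unit at $\mm'$ for $\sigma \neq 1$. Put
\[ \xi = \sum_{i=1}^m \xi(e_i, f_i^{p^{a-a_i}}), \]
and let $\eta$ be its image in $H^1(K,A)$. Then $q\eta = 0$. The field $K(t_1^{1/p^{a_1}},\ldots,t_m^{1/p^{a_m}})$ splits $\eta$, so $I(\eta) \mid I$.

\medskip\noindent
Step 2: The parameters $f_1,\ldots,f_d$ define a rank $d$ valuation $w$ of $L$, centered at $\mm'$, whose value group has basis $w(f_1),\ldots,w(f_d)$. By (\ref{RESCOR}),
\begin{equation}
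\label{VALEQ}
(1 \otimes w)(\xi_L) = \sum_{i=1}^m p^{a-a_i} e_i \otimes w(f_i).
\end{equation}
Let $E/L$ be finite, and let $w'$ be an extension of $w$ to $E$, with valuation ring $\OO'$. A class in $H^1(E,M)$ with trivial image in $H^1(E,A)$ is the coboundary of a point of $\mathcal{B}(E) = \mathcal{B}(\OO')$. It therefore comes from $H^1(\OO',\Lambda \otimes \mu_q) = \Lambda \otimes \OO'^{\times}$. Thus
\begin{equation}
\label{UNITEQ}
1 \otimes w' \text{ vanishes on } \Ker\left( H^1(E,M) \ra H^1(E,A) \right).
\end{equation}
Taking $E = L$ shows that $p^{a-1}\eta \neq 0$, so $P(\eta) = q$.

Now suppose $E$ splits $\eta$. By (\ref{VALEQ}) and (\ref{UNITEQ}), $w(f_i)$ is divisible by $p^{a_i}$ in $w'(E^{\times})$ for $1 \leq i \leq m$. So $I$ divides the ramification index of every $w'$ over $w$. The degree $[E:L]$ is the sum over $w'$ of the degrees of the extensions of henselizations, and by Ostrowski's lemma each of these is a multiple of the ramification index. Hence $I \mid [E:L]$. It follows that $I \mid I(\eta_L) \mid I(\eta)$, so $I(\eta) = I$.

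\medskip\noindent
Step 3: Given finitely many classes $\xi'$ constructed in this way, localize $S$ so that all the elements $\sigma f_i$ used for them are units of $S'$, and construct a new class $\xi$ with its valuation $w$. Then $(1 \otimes w)(\xi_L - \xi'_L) \neq 0$ for each $\xi'$. By (\ref{UNITEQ}), $\xi$ and $\xi'$ have different images in $H^1(K,A)$. So we obtain infinitely many classes. \qed

\section{The Proof of the Main Theorem: Outline}

Theorem \ref{PERIODTHM}b) gives the Main Theorem in positive $p$-rank. In $p$-rank zero, the period of a class split by $K_a$ may be too small to determine its index. For instance, a supersingular elliptic curve $E$ has $E[F^{2b}] = E[p^b]$. We handle this case in three steps.

The first step is a lower bound for the index which goes beyond the period. Let $n \geq 1$, let $E/K$ be a field extension, and let $\LL$ be a line bundle on $A_E$. Restricting the theta group of $\LL^n$ \cite[\S 23]{Mumford} to $A[n]$ gives a central extension
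\begin{equation}
\label{THETAEQ}
1 \ra \Gm \ra \mathcal{G} \ra A[n]_E \ra 0.
\end{equation}
Restriction to $E$ followed by the connecting map of (\ref{THETAEQ}) is the \textbf{obstruction map}
\[ \Delta: H^1(K,A[n]) \ra \Br(E). \]
It is a quadratic map: up to a fixed sign,
\[ \beta(\xi,\xi') = \Delta(\xi+\xi') - \Delta(\xi) - \Delta(\xi') \]
is the cup product for the commutator pairing of $\mathcal{G}$. This is due to Zarhin \cite{Zarhin}; for flat cohomology see \cite[Prop.~2.9]{PR11} and \cite[\S 4]{PR12}. Let $\delta: A(K) \ra H^1(K,A[n])$ be the Kummer map.

\begin{thm}
\label{PARTONE}
Let $\xi \in H^1(K,A[n])$ have image $\eta \in H^1(K,A)$. Suppose that $\Delta(\xi) \neq 0$ and that $\beta(\xi,\delta Q) = 0$ for all $Q \in A(K)$. Then $I(\eta) \nmid n$.
\end{thm}

This use of theta groups is due to O'Neil \cite{ONeil} for elliptic curves. Clark extended it to abelian varieties \cite{WCII} and to flat cohomology \cite{WCIV}. We need it for arbitrary line bundles and zero-cycles, so we give a proof in \S 5.

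The second step treats global fields. Its main point is that, for a suitable $\LL$, the group $A[F^a]$ is never an isotropic subgroup of $A[p^{a-1}]$.

\begin{thm}
\label{PARTTWO}
Let $k$ be a global field of characteristic $p$, let $A_{/k}$ be a nonzero abelian variety of $p$-rank zero, and let $a \geq 1$. Then infinitely many classes in $\widetilde{H}^1(k^{1/p^a}/k,A)$ have index $p^a$.
\end{thm}

This is proved in \S 6. The third step passes to higher transcendence degree. Since $A$ need not be defined over a global subfield, we cannot use restriction as in \cite{CL}. We specialize $A$ to a global field instead, and lift torsors back.

\begin{thm}
\label{PARTTHREE}
Let $K$ be an IFG field of characteristic $p$, let $t \in K \setminus K^p$, let $a \geq 1$, and let $A_{/K}$ have $p$-rank zero. Then there are a global field $k$ of characteristic $p$, an abelian variety $B_{/k}$ of $p$-rank zero with $\dim B = \dim A$, a subgroup $H \subset \widetilde{H}^1(K_a/K,A)$, and a surjective homomorphism
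\[ s: H \ra \widetilde{H}^1(k^{1/p^a}/k,B) \]
such that $I(s(\eta)) \mid I(\eta)$ for all $\eta \in H$.
\end{thm}

This is proved in \S 7. To deduce the Main Theorem in $p$-rank zero, take $k$, $B$ and $s$ from Theorem \ref{PARTTHREE}. By Theorem \ref{PARTTWO}, infinitely many classes in the target of $s$ have index $p^a$. Any preimage $\eta$ of such a class satisfies
\[ p^a = I(s(\eta)) \mid I(\eta) \mid [K_a:K] = p^a. \]

\section{The Proof of Theorem \ref{PARTONE}}

\subsection{The Class of a Zero-Cycle}
Let $X$ be a torsor under $A$, and let $z$ be a zero-cycle of degree $n$ on $X$ supported on points with separable residue fields. Over $K^{\sep}$ write $z = \sum_j n_j [x_j]$, and put $\rho_j(x) = x - x_j$. The morphism $\rho = \sum_j n_j \rho_j: X \ra A$ is Galois invariant, hence defined over $K$. It satisfies $\rho(x+y) = \rho(x) + ny$ for points $y$ of $A$. So $T = \rho^{-1}(0)$ is a torsor under $A[n]$. Let $\xi_z \in H^1(K,A[n])$ be its class. The inclusion $T \subset X$ shows that $\xi_z$ maps to the class of $X$.

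\begin{lemma}
\label{CYCLELEMMA}
For every $E$ and $\LL$ we have $\Delta(\xi_z) = 0$.
\end{lemma}
\begin{proof}
The construction of $\xi_z$ commutes with field extension, so we may assume $E = K$. The line bundle $\bigotimes_j \rho_j^* \LL^{n_j}$ descends to a line bundle $\mathcal{N}$ on $X$, since it is a product of norms from the residue fields of the points of $z$.

Write $\tau_y$ for translation by $y$, and $\phi_{\LL}: A \ra A^{\vee}$ for the homomorphism $y \mapsto \tau_y^*\LL \otimes \LL^{-1}$. For a $K$-algebra $C$ and $x \in T(C)$, let $\iota_x: A_C \ra X_C$ be the map $y \mapsto x+y$. After a separable extension of $K$ we have $\rho_j \circ \iota_x = \tau_{x-x_j}$. Therefore in $\Pic_{A/K}(C)$,
\[ [\iota_x^* \mathcal{N}] = [\LL^n] + \phi_{\LL}(\rho(x)) = [\LL^n]. \]
So locally on $\Spec C$ there is an isomorphism $\psi: \LL^n \ra \iota_x^*\mathcal{N}$.

Let $\widetilde{T}$ be the sheaf of such pairs $(x,\psi)$. A section of $\mathcal{G}$ is a pair $(y,\varphi)$, where $y$ is a section of $A[n]$ and $\varphi: \LL^n \ra \tau_y^*\LL^n$ is an isomorphism. The rule
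\[ (x,\psi) \cdot (y,\varphi) = (x+y, \ \tau_y^*\psi \circ \varphi) \]
makes $\widetilde{T}$ a $\mathcal{G}$-torsor with $\widetilde{T}/\Gm = T$. Thus $\xi_z$ lifts to $H^1(K,\mathcal{G})$, and $\Delta(\xi_z) = 0$.
\end{proof}

\subsection{Proof of Theorem \ref{PARTONE}}
For $Q \in A(K)$, the cycle $z = (n-1)[0] + [Q]$ on $X = A$ has $\rho(x) = nx - Q$, so $\xi_z = \delta Q$. Hence $\Delta(\delta Q) = 0$ by Lemma \ref{CYCLELEMMA}.

Suppose $I(\eta) \mid n$. The index of a smooth variety is the gcd of the degrees of its closed points with separable residue field \cite[Thm.~9.2]{GLL}. So the torsor of $\eta$ carries a zero-cycle $z$ of degree $n$ as in \S 5.1. Both $\xi_z$ and $\xi$ map to $\eta$, so $\xi_z = \xi + \delta Q$ for some $Q \in A(K)$. Then
\[ 0 = \Delta(\xi_z) = \Delta(\xi) + \Delta(\delta Q) + \beta(\xi,\delta Q) = \Delta(\xi), \]
a contradiction. \qed

\section{The Proof of Theorem \ref{PARTTWO}}

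In this section $k$ and $A$ are as in Theorem \ref{PARTTWO}, and we put
\[ G = A[F^a], \qquad n = p^{a-1}. \]
Since $[k^{1/p^a}:k] = p^a$, Lemma \ref{FROBSPLIT} shows that every class coming from $H^1(k,G)$ has index dividing $p^a$. It suffices to find infinitely many whose index does not divide $n$.

\subsection{The commutator pairing on the Frobenius kernel}
The group $\NS(A_{\overline{k}})$ is free of finite rank, and an ample line bundle on $A$ gives a nonzero Galois invariant element of it. Dividing this element by the largest possible power of $p$ gives a Galois invariant class which is not divisible by $p$. The Picard scheme of $A$ is smooth, so this class is represented by a line bundle $\LL$ over a finite separable extension $k'/k$.

Let $e: A[n] \times A[n] \ra \Gm$ be the commutator pairing of $\LL^n$. It depends only on the class of $\LL$ in $\NS(A_{\overline{k}})$ \cite[\S 23]{Mumford}, so it is defined over $k$.

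\begin{lemma}
\label{NONISOTROPIC}
If $G \subset A[n]$, then $e$ is nontrivial on $G \times G$.
\end{lemma}
\begin{proof}
We work over $\overline{k}$. A line bundle $\mathcal{N}$ descends along an isogeny if the kernel of the isogeny lies in $\Ker \phi_{\mathcal{N}}$ and the commutator pairing of $\mathcal{N}$ is trivial on it \cite[\S 23, Thm.~2 and its Corollary]{Mumford}. So if $e$ is trivial on $G \times G$, then $\LL^n \cong (F^a)^*\mathcal{M}$ for a line bundle $\mathcal{M}$ on $A^{(p^a)}$. In that case
\[ (F^a)^* \mathcal{M}^p \cong \LL^{p^a} \cong (F^a)^* \LL^{(p^a)}. \]
Pullback by an isogeny is injective on N\'eron-Severi groups, so the class of $\LL^{(p^a)}$ is divisible by $p$. But $(A^{(p^a)},\LL^{(p^a)})$ is obtained from $(A,\LL)$ by an automorphism of $\overline{k}$. So the class of $\LL$ is divisible by $p$, contrary to its choice.
\end{proof}

No condition on the degree of a polarization of $A$ enters this argument.

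\subsection{Cup products on subgroups of finite index}
Fix a place $v$ of $k$ which splits completely in $k'$, and an embedding $k' \hookrightarrow k_v$ over $k$. We form $\Delta$ and $\beta$ as in \S 4, using $\LL$ and $E = k_v$. They take values in $\Br(k_v) = \Q/\Z$. When $G \subset A[n]$, we use the same letters for their pullbacks to $H^1(k,G)$.

\begin{lemma}
\label{CUPLEMMA}
If $G \subset A[n]$, then $\beta$ is nonzero on $W \times W$ for every subgroup $W \subset H^1(k,G)$ of finite index.
\end{lemma}
\begin{proof}
Step 1: Fix an isomorphism $\alpha_p^D \cong \alpha_p$. By Shatz's local duality theorem (\cite{Shatz}, \cite[Thm.~III.6.10]{Milne}), cup product makes the locally compact group $H^1(k_v,\alpha_p) = k_v/k_v^p$ its own Pontrjagin dual. The map $k/k^p \ra k_v/k_v^p$ has dense image, and it is injective because $k_v/k$ is separable. So the local cup product restricts to a nondegenerate pairing
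\[ \langle \ , \ \rangle: k/k^p \times k/k^p \ra \Q/\Z. \]
In particular, the annihilator of a subgroup of finite index is finite. As $k/k^p$ is infinite, two subgroups of finite index cannot be orthogonal.

\medskip\noindent
Step 2: Let $G'$ be the quotient of $G$ by the kernel of the map $G \ra G^D$ defined by $e$. Since $e$ is alternating, it induces a perfect pairing on $G'$. By Lemma \ref{NONISOTROPIC}, $G' \neq 0$, so by Lemma \ref{LOCLOC}a) there is an embedding $i: \alpha_p \hookrightarrow G'$. Let $j: G' \cong G'^D \ra \alpha_p^D \cong \alpha_p$ be the dual surjection. The pairing $\beta$ factors through $H^1(k,G')$, and functoriality of cup products gives
\[ \beta(i_* x, y) = \pm \langle x, j_* y \rangle \qquad \text{for } x \in k/k^p, \ y \in H^1(k,G'). \]

\medskip\noindent
Step 3: By Lemma \ref{LOCLOC}b), the image $W'$ of $W$ has finite index in $H^1(k,G')$, and $j_*W'$ has finite index in $k/k^p$. The subgroup $i_*^{-1}W'$ also has finite index in $k/k^p$. By Step 1 these two subgroups of $k/k^p$ are not orthogonal. So by Step 2, $\beta$ is nonzero on $W' \times W'$, hence on $W \times W$.
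\end{proof}

\subsection{Proof of Theorem \ref{PARTTWO}}
\ \\
Case 1: Suppose $G \not\subset A[n]$; this includes $a=1$. The image $G''$ of multiplication by $n$ on $G$ is nonzero. By Lemmas \ref{FINITEKER} and \ref{LOCLOC}, $H^1(k,G)$ surjects onto $H^1(k,G'')$, which has infinite image in $H^1(k,A)$. So $n\eta$ takes infinitely many values as $\eta$ runs over the image of $H^1(k,G)$. If $n\eta \neq 0$, then $I(\eta) \nmid n$.

\medskip\noindent
Case 2: Suppose $G \subset A[n]$. Put
\[ W_0 = \{ \xi \in H^1(k,G) \mid \beta(\xi,\delta Q) = 0 \text{ for all } Q \in A(k) \}. \]
This subgroup has finite index, because $A(k)/nA(k)$ and $\Br(k_v)[n]$ are finite. We claim that
\[ \Sigma = \{ \xi \in W_0 \mid \Delta(\xi) \neq 0 \} \]
is infinite. Suppose not. The group $W_0$ has finite exponent, so it is a direct sum of finite cyclic groups. Since $0 \notin \Sigma$, some subgroup $W \subset W_0$ of finite index is disjoint from $\Sigma$. Then $\Delta$ vanishes on $W$, so $\beta$ vanishes on $W \times W$. This contradicts Lemma \ref{CUPLEMMA}.

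By Lemma \ref{FINITEKER}, $\Sigma$ has infinite image in $H^1(k,A)$. By Theorem \ref{PARTONE}, no class in this image has index dividing $n$. \qed

\section{The Proof of Theorem \ref{PARTTHREE}}

\subsection{Parametrizing the torsors split by $K_a$}
For now let $K$ be any imperfect field, and let $A_{/K}$ have dimension $g$. Let $R_a$ be the Weil restriction of $A_{K_a}$ to $K$. It is a smooth connected commutative group of dimension $gp^a$ which contains $A$. Define $U_a$ by the exact sequence
\begin{equation}
\label{WEILEQ}
0 \ra A \ra R_a \stackrel{\pi}{\ra} U_a \ra 0.
\end{equation}
We have $R_a(K^{\sep}) = A(K_a^{\sep})$, and $K$ and $K_a$ have the same absolute Galois group. So $H^1(K,R_a) = H^1(K_a,A)$, and the connecting map of (\ref{WEILEQ}) is a surjective homomorphism
\begin{equation}
\label{PARAMEQ}
U_a(K) \ra \widetilde{H}^1(K_a/K,A), \qquad u \mapsto [\pi^{-1}(u)].
\end{equation}
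Groups such as $R_a$ are studied by Totaro \cite{Totaro}. The following proof uses the classical description of inseparable descent by logarithmic derivatives; compare \cite[\S 2]{AM}.

\begin{prop}
\label{AFFINEPROP}
If $A$ has $p$-rank zero, then $U_a$ is isomorphic as a $K$-variety to an affine space.
\end{prop}
\begin{proof}
Step 1: First let $a=1$. Put $\tau = t^{1/p}$ and $\la = \Lie A$. For a $K$-algebra $C$, put $C' = C \otimes_K K_1 = \bigoplus_{i=0}^{p-1} C\tau^i$, and let $D$ be the $C$-derivation of $C'$ with $D\tau = 1$. Then $D^p = 0$ and $\Ker D = C$.

For $x \in R_1(C) = A(C')$, the derivation $f \mapsto D(x^*f)$ is a tangent vector at $x$. Translating it to the origin gives an element $\partial x \in \la \otimes_K C'$, and $\partial$ is a homomorphism. We have $\partial x = 0$ exactly when the pullbacks under $x$ of local functions on $A$ are killed by $D$, that is, when $x \in A(C)$. So $\partial$ identifies $U_1$ with a closed subgroup of the vector group attached to the $K$-vector space $\la \otimes_K K_1$.

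\medskip\noindent
Step 2: Let $y = \partial x$. On $A \times \Spec C'$, regard $D$ as a vector field along the second factor, and elements of $\la \otimes_K C'$ as invariant vector fields along the first. Translation by $x$ carries $D$ to $D+y$, so $(D+y)^p = 0$. Invariant vector fields commute with one another, and $[D,y] = Dy$. So Jacobson's formula for the $p$th power of a sum gives
\[ y^{[p]} + D^{p-1}y = 0. \]
Write $y = \sum_{i=0}^{p-1} y_i\tau^i$ with $y_i \in \la \otimes_K C$. Since $(p-1)! = -1$, the equation becomes
\begin{equation}
\label{JACOBSONEQ}
y_{p-1} - t^{p-1}y_{p-1}^{[p]} = \sum_{i=0}^{p-2} t^i y_i^{[p]}.
\end{equation}
As $A$ has $p$-rank zero, the $p$-operation on $\la$ is nilpotent. So $\nu: y \mapsto t^{p-1}y^{[p]}$ is a nilpotent endomorphism of the vector group attached to $\la$, and $1-\nu$ is an automorphism. Thus (\ref{JACOBSONEQ}) expresses $y_{p-1}$ as an additive polynomial function of $y_0,\ldots,y_{p-2}$, and defines a group isomorphic to $\Ga^{g(p-1)}$. This group contains $U_1$ as a closed subgroup of the same dimension, so $U_1 \cong \Ga^{g(p-1)}$.

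\medskip\noindent
Step 3: In general we have $A = R_0 \subset R_1 \subset \cdots \subset R_a$. Weil restriction along a finite field extension preserves short exact sequences of smooth groups \cite[Cor.~A.5.4]{CGP}. By Step 2 applied to $K_{j+1}/K_j$, the quotient $R_{j+1}/R_j$ is therefore the Weil restriction of $\Ga^{g(p-1)}$ from $K_j$ to $K$, which is again a power of $\Ga$. So $U_a$ is an iterated extension of copies of $\Ga$. Torsors under $\Ga$ over affine schemes are trivial, so $U_a$ is an affine space.
\end{proof}

We also need the behavior of the index under specialization.

\begin{lemma}
\label{SPECLEMMA}
Let $\OO$ be a regular local ring with fraction field $K$ and residue field $k$, and let $\mathcal{X}$ be a nonempty smooth proper $\OO$-scheme. Then the index of $\mathcal{X}_k$ divides the index of $\mathcal{X}_K$.
\end{lemma}
\begin{proof}
Dividing out the members of a regular system of parameters one at a time reduces us to the case of a discrete valuation ring. The closure of a closed point of degree $e$ on $\mathcal{X}_K$ is then finite and flat of degree $e$ over $\OO$. Its special fiber is a zero-cycle of degree $e$ on $\mathcal{X}_k$.
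\end{proof}

\subsection{Proof of Theorem \ref{PARTTHREE}}
\ \\
Step 1: Since $t \notin K^p$, there is a separating transcendence basis $t = t_1,t_2,\ldots,t_d$ of $K/\F_p$. Choose an \'etale $\F_p[t_1,\ldots,t_d]$-algebra $S$ with fraction field $K$ over which $A$ extends to a projective abelian scheme $\mathcal{A}$. Put $S_a = S[T]/(T^{p^a}-t)$, and let $\mathcal{R}$ be the Weil restriction of $\mathcal{A}_{S_a}$ to $S$. After inverting a nonzero element of $S$, we may assume that:
\begin{itemize}
\item $\mathcal{A}[p]$ is killed by a power of Frobenius, so every fiber has $p$-rank zero;
\item (\ref{WEILEQ}) extends to an exact sequence $0 \ra \mathcal{A} \ra \mathcal{R} \stackrel{\pi}{\ra} \mathcal{U} \ra 0$ of smooth group schemes over $S$;
\item $\mathcal{U}$ is isomorphic as a scheme to an affine space over $S$ (Proposition \ref{AFFINEPROP}).
\end{itemize}

\medskip\noindent
Step 2: Choose a closed point $y$ in the image of $(t_2,\ldots,t_d): \Spec S \ra \A^{d-1}_{\F_p}$. Let $\OO$ be the local ring of $S$ at a generic point of the fiber over $y$. It is regular, and its residue field $k$ is finite and separable over $\F_p(y)(t)$. So $k$ is a global field in which $t$ is not a $p$th power, and
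\[ S_a \otimes_S k = k^{1/p^a}. \]
Put $B = \mathcal{A}_k$. Weil restriction commutes with base change, so the fiber over $k$ of the sequence in Step 1 is the sequence (\ref{WEILEQ}) for $B$ and $k^{1/p^a}/k$.

\medskip\noindent
Step 3: For $u \in \mathcal{U}(\OO)$, the scheme $\pi^{-1}(u)$ is an $\mathcal{A}$-torsor over $\OO$, hence smooth and proper. The classes of its generic and special fibers define homomorphisms
\[ u \mapsto \eta_u \in \widetilde{H}^1(K_a/K,A), \qquad u \mapsto \overline{\eta}_u \in \widetilde{H}^1(k^{1/p^a}/k,B). \]
Since $\mathcal{U}$ is an affine space, $\mathcal{U}(\OO) \ra \mathcal{U}(k)$ is surjective. By (\ref{PARAMEQ}) over $k$, the second homomorphism is therefore surjective. Lemma \ref{SPECLEMMA} gives $I(\overline{\eta}_u) \mid I(\eta_u)$. In particular, $\eta_u = 0$ implies $\overline{\eta}_u = 0$. So we may take $H = \{ \eta_u \mid u \in \mathcal{U}(\OO) \}$ and $s(\eta_u) = \overline{\eta}_u$. This proves Theorem \ref{PARTTHREE}, and with it the Main Theorem. \qed

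\end{document}
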